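\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[marginratio=1:1,height=660pt,width=410pt,tmargin=100pt]{geometry}
\usepackage{hyperref}
\usepackage{amsrefs}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Np}{\mathrm{N}\mathfrak{p}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}

\begin{document}
\title[A short proof of arithmetic sparsity]{A short proof of arithmetic sparsity in mixed Hodge settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
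Let $X$ be a smooth quasi-projective variety over a number field, carrying an admissible graded-polarized variation of mixed Hodge structures.
We give a short proof of Chiu's theorem that the $S$-integral points of $X$ of height at most $B$ lie on $O_{\varepsilon}(B^{\varepsilon})$ subvarieties along which the period mapping is constant.
The earlier proof applies Broberg's theorem to the twists of compactified \'{e}tale covers. We use instead one elementary determinant estimate at a single prime.
The argument needs no compatible \'{e}tale local system, and it shows that boundedly many subvarieties suffice in each residue class modulo that prime.
\end{abstract}

\maketitle

\section{Introduction}
By the work of Faltings \cite{Fal83}, moduli spaces of polarized abelian varieties have finitely many $S$-integral points. Much less is known for the bases of other families, although Lawrence-Venkatesh \cite{LV20} obtained non-density for hypersurfaces of large dimension and degree.
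Ellenberg-Lawrence-Venkatesh \cite{ELV23} found a statement that holds for every smooth projective family: the $S$-integral points of bounded height meet only subpolynomially many fibers of the period mapping.
Their method was extended to varieties with large fundamental group by Brunebarbe-Maculan \cite{BM24}, and to mixed Hodge structures by Chiu \cite{Chi22}.
Our purpose is to give a simpler proof of Chiu's theorem.

\subsection{Sparsity for variations of mixed Hodge structures}
Fix a number field $K\subset\CC$, its algebraic closure $\ol{K}\subset \CC$, and a finite set $S$ of places of $K$. Write $\OO$ for the ring of $S$-integers.
Let $X\subset \mb{P}^m_K$ be a smooth irreducible quasi-projective variety.
Its \emph{$S$-integral points} are the elements of $\mc{X}(\OO)$, where $\mc{X}$ is a fixed separated $\OO$-scheme of finite type with generic fiber $X$. Any such model is allowed, for $X$ and for the open subset $X^*$ below.
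We use the absolute multiplicative Weil height $H$. Implied constants may depend on everything except $B$.
The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.1]{Chi22}}]\label{main}
Let $V$ be an irreducible $K$-variety and $\pi:V\ra X$ a surjective quasi-projective $K$-morphism. Then $X$ has a non-empty Zariski open subset $X^*$ such that the following hold for every $i$.
\begin{enumerate}
\item The restriction of $R^i(\pi_{\CC})_!\QQ$ to $X^*(\CC)$ underlies an admissible graded-polarized variation of $\QQ$-mixed Hodge structures (VMHS).
\item For every $\varepsilon>0$, the $S$-integral points of $X^*$ of height at most $B$ lie on $O_{\varepsilon}(B^{\varepsilon})$ geometrically irreducible $K$-subvarieties, each contained in one fiber of the period mapping of this variation.
\end{enumerate}
\end{thm}

Part (1) is a standard consequence of Saito's theory. As in \cite{Chi22}, part (2) comes from a statement about abstract variations.

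\begin{thm}\label{abstract}
Let $\Phi$ be the period mapping of an admissible graded-polarized VMHS on $X(\CC)$. For every $\varepsilon>0$, the $S$-integral points of $X$ of height at most $B$ lie on $O_{\varepsilon}(B^{\varepsilon})$ geometrically irreducible $K$-subvarieties, each contained in one fiber of $\Phi$.
\end{thm}

This is \cite[Theorem 1.2]{Chi22} without the hypothesis that the reductions of the local system modulo $p^n$ come from \'{e}tale local systems over $K$.

\subsection{Integral points in a residue class}
Let $\mc{L}$ be a local system of finite-dimensional $\QQ$-vector spaces on $X(\CC)$. By the \emph{monodromy} of an irreducible subvariety $W$ of $X_{\ol{K}}$ we mean the monodromy group of $\mc{L}$ on the smooth locus $W^{\sm}(\CC)$. For a maximal ideal $\pp$ of $\OO$, put $\Np:=|\OO/\pp|$.
In Section \ref{section: reduction} we reduce Theorem \ref{abstract} to the following statement, which involves no Hodge theory.

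\begin{thm}\label{residue}
For every $\mc{L}$ and every $A\geq 1$ there is a constant $C$ with the following property. Let $\pp$ be a maximal ideal of $\OO$ and let $\xi\in \mc{X}(\OO/\pp)$. Then the set
$$\Sigma:=\{P\in \mc{X}(\OO): P \text{ reduces to } \xi \text{ and } H(P)\leq (\Np)^A\}$$
lies on at most $C$ geometrically irreducible closed $K$-subvarieties of $X$ with finite monodromy.
\end{thm}

The outline of the proof is due to Ellenberg-Lawrence-Venkatesh \cite{ELV23}, following Ellenberg-Venkatesh \cite{EV05} for curves. One lifts the points of a subvariety $W$ to an \'{e}tale cover whose components over $W$ have large degree, finds auxiliary functions vanishing at the lifts, and descends on dimension.
Our construction of the cover (Lemma \ref{cover}) is that of \cite{BM24}, which rests on ideas of Koll\'{a}r \cite{Kol93}, with Hardt's triviality theorem in place of families of normal cycles.

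The simplification lies in the auxiliary functions. The papers \cite{ELV23}, \cite{BM24} and \cite{Chi22} obtain them by applying Broberg's theorem \cite{Bro04}, or a variant of it, to the twists of a compactified cover. The recent work \cite{Chi26} on polylogarithmic coverings proceeds in the same way.
Broberg's theorem rests on the determinant method of Bombieri-Pila \cite{BP89} and Heath-Brown \cite{Hea02}. There one expands functions in local parameters on the variety, so one must control the singularities of its reductions (see also Salberger \cite{Sal07}) and the asymptotics of its Hilbert function.

We too use a $\pp$-adic determinant in the manner of Heath-Brown. However, we expand functions on the cover in the coordinates of an affine space containing an open subset of the \emph{base}. This is possible because the cover is unramified, however singular $W$ or its reduction may be. The estimate then comes down to comparing two values of the Hilbert function of $W$, which takes a few lines (Lemma \ref{Hilbert}).
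Thus Broberg's theorem is neither quoted nor reproved, the cover is neither twisted nor compactified, and one prime serves for all subvarieties at all stages of the descent.
The inputs from Hodge theory, namely the rigidity theorem and Saito's theory, are the same as in \cite{Chi22}.

\section{Reduction of Theorem \ref{abstract} to Theorem \ref{residue}}\label{section: reduction}
Let $\mc{L}$ be the local system underlying the variation. The next lemma is well known; compare \cite[Lemma 3.1]{Chi22}.

\begin{lemma}\label{rigidity}
An irreducible subvariety $W$ of $X_{\ol{K}}$ with finite monodromy is contained in one fiber of $\Phi$.
\end{lemma}

\begin{proof}
By the rigidity theorem (\cite[\S 4]{SZ85}, \cite[Theorem 7.12]{BZ}), an admissible graded-polarized VMHS with trivial monodromy on a smooth connected complex algebraic variety is constant.
Apply this on a connected finite \'{e}tale cover of $W^{\sm}_{\CC}$ that trivializes $\mc{L}$. It follows that the local lifts of $\Phi$ to the period domain are locally constant on $W^{\sm}(\CC)$.
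Near any point of $W(\CC)$, such a lift is then constant on each analytic branch of $W$, and all the branches contain the point. So $\Phi$ is locally constant on the connected space $W(\CC)$.
\end{proof}

Cover $\mc{X}$ by finitely many affine open subsets, each embedded in $\mb{A}^n_{\OO}$ for some common $n$. This shows that $|\mc{X}(\OO/\pp)|=O((\Np)^n)$, uniformly in $\pp$.
Given $\varepsilon$, choose $A\geq 1$ with $n[K:\QQ]/A\leq \varepsilon$.
For large $B$, Bertrand's postulate gives a maximal ideal $\pp$ of $\OO$ above a rational prime in $[B^{1/A},2B^{1/A}]$.
Then $B\leq (\Np)^A$ and $|\mc{X}(\OO/\pp)|=O(B^{\varepsilon})$.
By Theorem \ref{residue} and Lemma \ref{rigidity}, the points of height at most $B$ in each residue class lie on at most $C$ subvarieties of the required kind. This gives Theorem \ref{abstract}.

\section{Proofs of Theorem \ref{main} and Theorem \ref{residue}}

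\subsection{Lemmas on subvarieties of an affine chart}
In proving Theorem \ref{residue} we may assume that $X$ is geometrically irreducible, since otherwise it has no $K$-point.
As $\mc{X}$ has a finite affine open cover, it is enough to treat those $\xi$ that lie in a fixed affine open subset $\mc{U}$. Fix a closed embedding $x=(x_1,\dots,x_n):\mc{U}\ra \mb{A}^n_{\OO}$ and put $U:=\mc{U}_{\ol{K}}$.

The \emph{degree} of a closed subset $Z$ of an affine space over $\ol{K}$ is the sum of the degrees of all its irreducible components. We use three standard facts \cite[\S 2]{Hei83}:
\begin{itemize}
\item $\deg (Z\cap Z')\leq \deg Z\cdot \deg Z'$ (B\'{e}zout's inequality);
\item the closure of a linear projection of $Z$ has degree at most $\deg Z$;
\item $Z$ is the common zero set of polynomials of degree at most $\deg Z$.
\end{itemize}

\begin{lemma}\label{cover}
For all integers $d,D\geq 1$ there is a finite \'{e}tale cover $\tau:Y\ra X_{\ol{K}}$ with the following property. If $W\subset U$ is irreducible and closed, of degree at most $d$ and with infinite monodromy, then each irreducible component of $\tau^{-1}(W)$ has degree at least $D$ over $W$.
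\end{lemma}

\begin{proof}
Let $T$ be the space of $\binom{n+d}{n}$-tuples of complex polynomials in $x$ of degree at most $d$. For $t\in T$, let $E_t$ be the smooth locus of the reduced zero set of $t$ in $U(\CC)$. Each $W^{\sm}(\CC)$ is one of the $E_t$.
A point of the zero set lies in $E_t$ exactly when, near that point, the zero set is the graph of a complex differentiable map on an open subset of a coordinate subspace. This is a first-order condition over $\mb{R}$, so the $E_t$ form a semialgebraic family.

Hardt's theorem \cite{Har80} states that the base of a semialgebraic family has a finite semialgebraic partition over each part of which the family is topologically a product. We may take the parts to be path-connected. A path from $t$ to $t'$ in one part gives a homeomorphism $E_t\simeq E_{t'}$ under which the two inclusions into $X(\CC)$ are homotopic.
Hence the monodromy groups of the $W$ in the statement are conjugate, under $\pi_1(X(\CC))$, to members of a finite list of infinite groups.

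Since $\pi_1(X(\CC))$ is finitely generated, the monodromy representation $\rho$ of $\mc{L}$ takes values in some $\GL_e(\ZZ[1/b])$.
Choose $D$ distinct elements in each group of the list, and a prime $\ell\nmid b$ modulo which they stay distinct.
Let $\tau$ be the finite cover defined by the kernel of $\rho$ modulo $\ell$. It is algebraic by the Riemann existence theorem, and it descends to $\ol{K}$ \cite[XII 5.1, XIII 4.6]{SGA1}.
The degree of each connected component of $\tau^{-1}(W^{\sm})$ over $W^{\sm}$ is the order of the monodromy of $W$ modulo $\ell$, which is at least $D$.
These components are smooth, hence irreducible. Since $\tau$ is \'{e}tale, their closures are the irreducible components of $\tau^{-1}(W)$.
\end{proof}

For a closed subset $W\subset \mb{A}^n_{\ol{K}}$, let $h_W(k)$ be the dimension of the space of functions on $W$ given by polynomials of degree at most $k$. The following bound uses only Macaulay's classical description of $h_W$ by standard monomials.

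\begin{lemma}\label{Hilbert}
We have $h_W(ck)\leq c^n h_W(k)$ for all integers $c,k\geq 1$.
\end{lemma}

\begin{proof}
Order the monomials by degree and then lexicographically. Call a monomial \emph{standard} if its restriction to $W$ is not a linear combination of earlier ones. There are $h_W(k)$ standard monomials of degree at most $k$.
A relation can be multiplied by any monomial, so every divisor of a standard monomial is standard.
Therefore the map on exponents
$$(\alpha_1,\dots,\alpha_n)\mapsto (\lfloor \alpha_1/c\rfloor,\dots,\lfloor \alpha_n/c\rfloor)$$
sends standard monomials of degree at most $ck$ to standard monomials of degree at most $k$. Its fibers have at most $c^n$ elements.
\end{proof}

\subsection{Proof of Theorem \ref{residue}}
From now on, a \emph{constant} is a quantity independent of $\pp$, of $\xi$ and of the subvariety $W$ under consideration.
Put $q:=(\Np)^{1/[K:\QQ]}$. By Northcott's theorem, $|\Sigma|$ is bounded when $q$ is bounded, and a point has trivial monodromy. So we may assume that $q$ exceeds any given constant.

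Since $\xi$ lies in $\mc{U}$, we have $\Sigma\subset \mc{U}(\OO_{\pp})$, where $\OO_{\pp}$ is the localization at $\pp$.
For a tuple $z$ of algebraic numbers, write $H(z)$ for the height of the projective point $(1:z)$.
Each $x_i$ is locally a quotient of two forms of equal degree on $\mb{P}^m_K$, so there is a constant integer $a\geq 1$ such that
\begin{equation}\label{height x}
H(x(P))\leq q^a \qquad (P\in \Sigma).
\end{equation}

\begin{lemma}\label{cut}
For every $d\geq 1$ there is a constant integer $C_d$ such that the following holds when $q>C_d$. If $W\subset U$ is irreducible and closed, of degree at most $d$ and with infinite monodromy, then $\Sigma\cap W$ lies in a proper closed subset of $W$ of degree at most $C_d$.
\end{lemma}

\begin{proof}
Put $c:=6a$ and $D:=2c^n$. Let $\tau$ be the cover given by Lemma \ref{cover} for $d$ and $D$, and let $\delta$ be its degree.

\emph{Step 1: lifting the points.}
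The cover spreads out to a finite \'{e}tale morphism $\mc{Y}\ra \mc{X}_{\OO'}$ of degree $\delta$, where $\OO'\supset \OO$ is a ring of $S'$-integers in a number field $K'$.
Its fibers over the points of $\mc{X}(\OO)$ are \'{e}tale of degree $\delta$ over $\OO'$. By the Hermite-Minkowski theorem they all split over one number field; this is the argument of Chevalley and Weil. After enlarging $K'$, we can therefore fix a lift $P'\in \mc{Y}(\OO')$ of every $P\in \mc{X}(\OO)$.

Let $R$ be the coordinate ring of the preimage of $\mc{U}$ in $\mc{Y}$. It is finite and unramified over the polynomial ring $\OO'[x]$. Fix module generators $y=(y_1,\dots,y_r)$.
Each $y_i$ satisfies a monic equation over $\OO'[x]$, so by \eqref{height x} there is a constant integer $k\geq 1$ such that
\begin{equation}\label{height y}
H(y(P'))\leq q^{ak}\qquad (P\in \Sigma).
\end{equation}

For large $q$, the prime $\pp$ is unramified in $K'$ and lies below no prime in $S'$. Let $\Lambda\supset \OO'$ be the integral closure of $\OO_{\pp}$ in $K'$. For $P\in\Sigma$, evaluation at $P'$ is a homomorphism $R\ra \Lambda$.
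Sort the lifts $P'$ of the points of $\Sigma\cap W$ into classes, according to their reduction modulo $\pp\Lambda$ and a choice of irreducible component of $\tau^{-1}(W)$ containing them.
The ring $\Lambda/\pp\Lambda$ is a product of at most $[K':K]$ fields, over each of which $\xi$ has at most $\delta$ lifts, and $\tau^{-1}(W)$ has at most $\delta$ components. So there are at most $\delta^{[K':K]+1}$ classes.
Fix one class $\Sigma'$, and let $Q$ be its component.

\emph{Step 2: the determinant.}
The $y_i$ span $\ol{K}(Q)$ over $\ol{K}(W)$, so some $D$ of them are linearly independent over $\ol{K}(W)$.
Multiply these by $h_W(k)$ monomials in $x$ of degree at most $k$ that are linearly independent on $W$. We obtain
$$s:=D\,h_W(k)$$
elements $f_1,\dots,f_s$ of $R$ that are $\ol{K}$-linearly independent on $Q$.
We claim that, for large $q$, a non-trivial linear combination of them vanishes on $\Sigma'$.

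If not, there are $P'_1,\dots,P'_s\in \Sigma'$ with
$$\Delta:=\det \big(f_i(P'_j)\big)_{i,j}\neq 0.$$
Bounding the determinant at each place of $K'$, and using \eqref{height x} and \eqref{height y}, we get
\begin{equation}\label{upper}
H(\Delta)\leq s!\prod_{j=1}^s H(x(P_j))^k\,H(y(P'_j))\leq s^s q^{2aks}.
\end{equation}

Let $I$ be the kernel of the evaluation $R\otimes_{\OO'}\Lambda\ra \Lambda$ at $P'_1$.
Since $R$ is unramified over $\OO'[x]$, the $dx_{\nu}$ generate $\Omega_{R/\OO'}$, so the elements $x_{\nu}-x_{\nu}(P_1)$ generate the $\Lambda$-module $I/I^2$. The monomials of degree $u$ in these elements then generate $I^u/I^{u+1}$ for every $u\geq 0$.
Hence each $f_i$ is congruent modulo $I^{ck}$ to a polynomial $g_i\in \Lambda[x]$ of degree less than $ck$.
Every $P'_j$ is congruent to $P'_1$ modulo $\pp\Lambda$, so evaluation at $P'_j$ maps $I$ into $\pp\Lambda$. Thus
$$\big(f_i(P'_j)\big)_{i,j}=G+M,\qquad G:=\big(g_i(x(P_j))\big)_{i,j},$$
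where the entries of $M$ lie in $\pp^{ck}\Lambda$.
The points $P_j$ lie on $W$, so Lemma \ref{Hilbert} gives
$$\operatorname{rank} G\leq h_W(ck)\leq c^nh_W(k)=s/2.$$
Expand $\det(G+M)$ by linearity in each row. The terms with more than $s/2$ rows from $G$ vanish, and the others have at least $s/2$ rows from $M$. Therefore $\Delta\in \pp^{cks/2}\Lambda$. The contribution of the places above $\pp$ to the height of $\Delta^{-1}$ now gives
$$H(\Delta)=H(\Delta^{-1})\geq q^{cks/2}=q^{3aks}.$$
Together with \eqref{upper}, this yields $q\leq q^{ak}\leq s\leq D(k+1)^n$. The last number is a constant, so the claim holds for large $q$.

\emph{Step 3: projecting to $W$.}
By the claim, some polynomial $F(x,y)$ of degree at most $k+1$ vanishes on $\Sigma'$ but not on $Q$.
The functions $(x,y)$ embed $\tau^{-1}(U)$ as a closed subset of $\mb{A}^{n+r}_{\ol{K}}$, and $Q$ is a component of its intersection with $W\times \mb{A}^r$. By B\'{e}zout's inequality,
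$$\deg \big(Q\cap\{F=0\}\big)\leq (k+1)\,d\,\deg \tau^{-1}(U).$$
The finite map $\tau$ is the projection $(x,y)\mapsto x$. So the image of $Q\cap\{F=0\}$ is a closed subset of $W$ of smaller dimension, with the same bound on its degree.
The union of these images over the boundedly many classes $\Sigma'$ is the required subset.
\end{proof}

We now descend on dimension. Call an irreducible closed subset $W\subset U$ \emph{good} if it is defined over $K$ and has finite monodromy, and \emph{bad} otherwise.
If $W$ is bad, $\deg W\leq d$ and $q>C_d$, then $\Sigma\cap W$ lies in a proper closed subset of $W$ of degree at most $\max(C_d,d^2)$.
Indeed, if the monodromy is infinite, this is Lemma \ref{cut}. If $W$ is not defined over $K$, then $\sigma W\neq W$ for some $\sigma\in \Gal(\ol{K}/K)$, and the $K$-points of $W$ lie in $W\cap \sigma W$.

Put $Z_0:=U$, and obtain $Z_{j+1}$ from $Z_j$ by replacing each bad irreducible component with such a subset. Then $\Sigma\subset Z_j$ and $\deg Z_j\leq d_j$, where the constants $d_j$ are given by
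$$d_0:=\deg U,\qquad d_{j+1}:=d_j\max (C_{d_j},d_j^2).$$
For large $q$ we can carry out $\dim X+1$ steps. The bad components of $Z_j$ have dimension at most $\dim X-j$, so all components of $Z_{\dim X+1}$ are good, and there are at most $d_{\dim X+1}$ of them.
Finally, take their closures in $X$. This does not change the monodromy, because the fundamental group of a dense Zariski open subset of a smooth connected variety surjects onto that of the variety. Theorem \ref{residue} is proved, and with it Theorem \ref{abstract}. \qed

\subsection{Proof of Theorem \ref{main}}
We first choose $X^*$ over $K$. Stratify $V$ by finitely many smooth locally closed $K$-subvarieties. By resolution of singularities, each stratum is the complement of a simple normal crossing divisor in a smooth $K$-variety proper over $X$.
By generic smoothness, these proper varieties and all intersections of their boundary components are smooth over some non-empty open subset $X^*$ of $X$.
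By Ehresmann's theorem, each stratum is then a topological fiber bundle over $X^*(\CC)$, possibly with empty fiber. The long exact sequences for cohomology with compact support show that every $R^i(\pi_{\CC})_!\QQ$ is a local system on $X^*(\CC)$.

As in \cite[\S 3.2]{Chi22}, we now use two results of Saito \cite[\S 4 and Theorem 3.27]{Sai90}. The complex $R(\pi_{\CC})_!\QQ$ underlies a complex of algebraic mixed Hodge modules. On a smooth variety, such a module is an admissible graded-polarizable VMHS whenever its underlying perverse sheaf is a shifted local system.
On $X^*(\CC)$, the perverse cohomology sheaves of $R(\pi_{\CC})_!\QQ$ are the shifted local systems $(R^i(\pi_{\CC})_!\QQ)[\dim X]$. This proves (1). Part (2) is Theorem \ref{abstract} applied to $X^*$. \qed

\begin{bibdiv}
\begin{biblist}

\bib{BP89}{article}{author={E. Bombieri}, author={J. Pila}, title={The number of integral points on arcs and ovals}, journal={Duke Math. J.}, volume={59}, date={1989}, pages={337--357}}

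\bib{Bro04}{article}{author={N. Broberg}, title={A note on a paper by R. Heath-Brown: ``The density of rational points on curves and surfaces''}, journal={J. Reine Angew. Math.}, volume={571}, date={2004}, pages={159--178}}

\bib{BM24}{article}{author={Y. Brunebarbe}, author={M. Maculan}, title={Counting integral points of bounded height on varieties with large fundamental group}, journal={J. Reine Angew. Math.}, volume={807}, date={2024}, pages={31--53}}

\bib{BZ}{book}{author={J.-L. Brylinski}, author={S. Zucker}, title={An overview of recent advances in Hodge theory}, publisher={in Complex Manifolds, Springer}, date={1998}}

\bib{Chi22}{article}{author={K. C. T. Chiu}, title={Arithmetic sparsity in mixed Hodge settings}, pages={arXiv:2206.11195}}

\bib{Chi26}{article}{author={K. C. T. Chiu}, title={Tower of coverings and polylog-size coverings of rational points}, pages={arXiv:2610.06166}}

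\bib{ELV23}{article}{author={J. S. Ellenberg}, author={B. Lawrence}, author={A. Venkatesh}, title={Sparsity of integral points on moduli spaces of varieties}, journal={Int. Math. Res. Not. IMRN}, number={17}, date={2023}, pages={15073--15101}}

\bib{EV05}{article}{author={J. S. Ellenberg}, author={A. Venkatesh}, title={On uniform bounds for rational points on nonrational curves}, journal={Int. Math. Res. Not.}, number={35}, date={2005}, pages={2163--2181}}

\bib{Fal83}{article}{author={G. Faltings}, title={Endlichkeitss\"{a}tze f\"{u}r abelsche Variet\"{a}ten \"{u}ber Zahlk\"{o}rpern}, journal={Invent. Math.}, volume={73}, date={1983}, pages={349--366}}

\bib{SGA1}{book}{author={A. Grothendieck}, author={M. Raynaud}, title={Rev\^{e}tements \'{e}tales et groupe fondamental (SGA 1)}, publisher={Lecture Notes in Mathematics 224, Springer}, date={1971}}

\bib{Har80}{article}{author={R. M. Hardt}, title={Semi-algebraic local-triviality in semi-algebraic mappings}, journal={Amer. J. Math.}, volume={102}, date={1980}, pages={291--302}}

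\bib{Hea02}{article}{author={D. R. Heath-Brown}, title={The density of rational points on curves and surfaces}, journal={Ann. of Math.}, volume={155}, date={2002}, pages={553--598}}

\bib{Hei83}{article}{author={J. Heintz}, title={Definability and fast quantifier elimination in algebraically closed fields}, journal={Theoret. Comput. Sci.}, volume={24}, date={1983}, pages={239--277}}

\bib{Kol93}{article}{author={J. Koll\'{a}r}, title={Shafarevich maps and plurigenera of algebraic varieties}, journal={Invent. Math.}, volume={113}, date={1993}, pages={177--215}}

\bib{LV20}{article}{author={B. Lawrence}, author={A. Venkatesh}, title={Diophantine problems and $p$-adic period mappings}, journal={Invent. Math.}, volume={221}, date={2020}, pages={893--999}}

\bib{Sai90}{article}{author={M. Saito}, title={Mixed Hodge modules}, journal={Publ. RIMS, Kyoto Univ.}, volume={26}, date={1990}, pages={221--333}}

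\bib{Sal07}{article}{author={P. Salberger}, title={On the density of rational and integral points on algebraic varieties}, journal={J. Reine Angew. Math.}, volume={606}, date={2007}, pages={123--147}}

\bib{SZ85}{article}{author={J. Steenbrink}, author={S. Zucker}, title={Variation of mixed Hodge structure. I}, journal={Invent. Math.}, volume={80}, date={1985}, pages={489--542}}

\end{biblist}
\end{bibdiv}
\end{document}
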